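\documentclass[12pt, a4paper, reqno]{amsart}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the Click-Clock theorem]{Oriented Tait graphs and a short proof of the Click-Clock theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Click-Clock theorem of Celoria and Yerolemou. It consists of an induction on directed cycles in the overlaid Tait graph and one application of Euler's formula. The proof applies to all connected link diagrams, and yields Kauffman's Clock Theorem instead of assuming it. It also shows that two click path moves always suffice, and that none is needed if the unmatched regions are fixed, which answers a question of the same authors. Finally, we show that for composite diagrams clock moves cannot be restricted to faces of the Tait graph.
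\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected graph on the $2$-sphere. Drawing $G$ together with its dual, and placing a new vertex wherever two edges cross, produces a bipartite plane graph $\Gamma$. Choose a vertex of $G$ and a vertex of the dual as \emph{roots}. Each spanning tree of $G$ then determines a matching on $\Gamma$ that misses only the roots. Kenyon, Propp and Wilson \cite{KPW} showed that all such matchings arise in this way when the roots lie on a common face of $\Gamma$. For other roots there can be matchings that come from no tree.
\bigskip

If $G$ is the black graph of a knot diagram $D$, then $\Gamma=\Gamma(D)$ is the overlaid Tait graph, and the matchings with a given pair of adjacent roots are the Kauffman states. By Kauffman's Clock Theorem \cite{FKT} they are connected by clock moves. Building on Cohen's interpretation of these states as discrete Morse functions \cite{Cohen}, Celoria and Yerolemou \cite{CY} allowed the roots to be arbitrary. They called the resulting matchings \emph{perfect admissible}, introduced click loop and click path moves, and showed that for reduced knot diagrams the three kinds of move connect all of them. We prove their theorem in the following stronger form.

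\begin{theorem}[Click-Clock]\label{thm:main}
Let $D$ be a connected link diagram, and let $x$ and $x'$ be perfect admissible matchings on $\Gamma(D)$. Then $x$ can be turned into $x'$ by clock moves, click loop moves and at most two click path moves. If $x$ and $x'$ have the same roots, no click path move is needed.
\end{theorem}

The last sentence settles the question, raised at the end of \cite[Sec.~6]{CY}, of whether a discrete Morse function can always be reached without click path moves.
\bigskip

The argument in \cite{CY} describes a matching through its Jordan resolution and a system of concentric pseudotrees. These are rearranged by leaf spins, using a theorem of Harary, Mokken and Plantholt \cite{HMP}, until their cycles can be cancelled in pairs, and the Clock Theorem then finishes the proof. None of this is needed here. We keep the roots fixed and regard matchings as orientations of $\Gamma(D)$, so that any two differ on disjoint directed cycles. A directed cycle with a chord splits into two smaller ones, and Euler's formula shows that reversing a cycle with no chord is a single move. The roots are moved only along one fixed spanning tree.

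The use of orientations to connect planar matchings is due to Propp \cite{Propp} and Felsner \cite{Felsner}. Both apply it to spanning trees, that is, to adjacent roots; see also Gilmer and Litherland \cite{GL}. In particular, Lemma~\ref{lem:split} below is Felsner's reduction to ``essential cycles'', and the idea of identifying such cycles by an Euler count also appears in his paper. More recently, Le and Mathews \cite{LM} derived clock theorems on surfaces from Propp's results, with moves along general contours, and Cerulli Irelli, Fiorenza, Landi and Matteucci \cite{CFLM} studied clock moves for general weights on a plane graph. What we add is the identification of the chordless cycles for arbitrary roots, by means of Proposition~\ref{prop:euler}. We know of no earlier proof of the Click-Clock theorem other than the original one.
\bigskip

Section~\ref{sec:diagrams} contains the definitions and Section~\ref{sec:clickclock} the whole proof. Section~\ref{sec:sums} is a complement on the meaning of the statement. Clock moves are always Kauffman's, and we show there that they take place on faces of $\Gamma(D)$ in the $2$-connected setting in which the proof of \cite{CY} works. For composite diagrams, even reduced ones, allowing only moves on faces would make the theorem false.

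\section{Knot diagrams and matchings}\label{sec:diagrams}

Throughout, $D$ is a connected link diagram on $S^2$ with at least one crossing, regarded as a $4$-valent graph whose edges are called \emph{arcs}. Colour its regions in chequerboard fashion. The black regions are the vertices of a connected plane graph $G_b$ with one edge for each crossing, and the white regions are the vertices of its dual $G_w$.

\begin{definition}
The \emph{overlaid Tait graph} $\Gamma(D)$ is the bipartite plane graph whose vertices are the regions and the crossings of $D$, with an edge from each crossing to the region in each of its four corners. A matching on $\Gamma(D)$ is \emph{perfect admissible} if it covers every vertex except one black region $v_b$ and one white region $v_w$, called its \emph{roots}.
\end{definition}

Around a crossing, the four edges lead alternately to black and white regions. The faces of $\Gamma(D)$ are \emph{squares}, one for each arc, whose corners are the two ends of the arc and the two regions beside it. The diagram is \emph{reduced} if every crossing meets four distinct regions. Otherwise $\Gamma(D)$ has pairs of parallel edges, which count as cycles of length two.

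From now on all matchings are perfect admissible. Paths and cycles are simple, while walks need not be. A path or cycle is \emph{monochromatic} if all its regions have the same colour, and \emph{alternating} for a matching $x$ if its edges are alternately in and out of $x$. To \emph{switch} $x$ along it is to take the symmetric difference of $x$ with its edge set.

\begin{definition}[\cite{FKT,CY}]\label{def:moves}
A \emph{clock move} is a switch along an alternating $4$-cycle with one black and one white region. A \emph{click loop move} is a switch along a monochromatic alternating cycle. A \emph{click path move} is a switch along a monochromatic alternating path joining a root to another region.
\end{definition}

Thus in a clock move two adjacent regions exchange their crossings, both of which are incident to both regions (see \cite[Sec.~4]{Remarks}). Only click path moves change the roots.
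\bigskip

Let $T$ be a spanning tree of $G_b$. By plane duality, the crossings not in $T$ are the edges of a spanning tree $T^*$ of $G_w$. Given any $v_b$ and $v_w$, match every other region with the first crossing on its path to $v_b$ in $T$, or to $v_w$ in $T^*$. This uses each crossing once, and gives the \emph{tree matching} $x(T,v_b,v_w)$ of \cite{FKT,KPW}. Replacing one root by another switches the matching along the tree path between them, so it is a click path move.
\bigskip

Finally, a matching $x$ orients $\Gamma(D)$: \emph{edges in $x$ point from region to crossing, and all other edges point from crossing to region.} The directed cycles are exactly the alternating ones, and switching along such a cycle amounts to reversing it. The roots are sinks, so they lie on no directed cycle.

\begin{definition}
The \emph{inside} of a directed cycle $C$ is the component of $S^2\setminus C$ not containing $v_w$. A \emph{chord} of $C$ is a directed path that joins two distinct vertices of $C$ and otherwise lies inside $C$.
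\end{definition}

\section{The Click-Clock theorem}\label{sec:clickclock}

We deduce Theorem~\ref{thm:main} from two lemmas. The first reduces the problem to chordless cycles, and the second identifies them.

\begin{lemma}[\emph{cf.}~\cite{Felsner}]\label{lem:split}
Two matchings with the same roots are related by a sequence of reversals of chordless directed cycles.
\end{lemma}

\begin{proof}
The two matchings cover the same vertices, so their symmetric difference is a disjoint union of alternating cycles. It therefore suffices to obtain the reversal of one directed cycle $C$, for any matching. We use induction on the number of squares inside $C$.

If $C$ has no chord there is nothing to prove. Otherwise let $P$ be a chord from $p$ to $q$, and divide $C$ into directed paths $A$ from $p$ to $q$ and $B$ from $q$ to $p$. The cycle $P\cup B$ is directed, and once it has been reversed, so is $P\cup A$. Reversing the latter restores $P$, and the net effect is to reverse $C$. Each of the two cycles has fewer squares inside it than $C$, so the inductive hypothesis applies to both.
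\end{proof}

\begin{lemma}\label{lem:chordless}
Reversing a chordless directed cycle $C$ is a clock move if $v_b$ is outside $C$, and a click loop move if $v_b$ is inside $C$.
\end{lemma}

Before proving this, we deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the two lemmas, matchings with the same roots are related by clock and click loop moves. In general, let $x$ have roots $v_b,v_w$ and let $x'$ have roots $v_b',v_w'$. Choose a spanning tree $T$ of $G_b$ and proceed through
\[
x,\quad x(T,v_b,v_w),\quad x(T,v_b',v_w),\quad x(T,v_b',v_w'),\quad x'.
\]
The first and last steps preserve the roots. Each of the middle two is trivial or a single click path move.
\end{proof}

Lemma~\ref{lem:chordless} rests on the following count.

\begin{proposition}\label{prop:euler}
Let $u$ be a region covered by the matching $x$, and let $H_u\subseteq\Gamma(D)$ be the union of all directed walks starting at $u$. Then $H_u$ contains both roots, and every face of $H_u$ is bounded by a walk of length four, with one black and one white region.
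\end{proposition}

\begin{proof}
Suppose that the connected plane graph $H_u$ contains $k\ge1$ crossings and $j\le2$ roots. A crossing can only be entered by its edge in $x$, and can be left by any of the other three. So $H_u$ contains all four edges at each of its crossings, and has $4k$ edges. A matched region can be left by its edge in $x$, so $x$ pairs the matched regions of $H_u$ with its crossings, and $H_u$ has $2k+j$ vertices. By Euler's formula it has $2k+2-j$ faces.

The boundary walk of a face passes through a crossing along two consecutive edges. Its regions therefore alternate in colour, and its length is at least four. Since these lengths add up to twice the number of edges,
\[
4(2k+2-j)\le 8k.
\]
Hence $j=2$ and equality holds, so every face has length four.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chordless}]
Every vertex of $C$ is matched along $C$, so a directed walk can leave $C$ only at a crossing and return only at a region. Consequently no directed walk leaves $C$ for the inside and later returns: stopping it at its first return and erasing its loops would give a chord.

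Choose a region $u$ on $C$, and note that $C\subseteq H_u$. No matched region $u'$ of $H_u$ lies inside $C$. Otherwise we could walk from $u$ to $u'$ and then, by Proposition~\ref{prop:euler} applied to $u'$, on to $v_w$; as $v_w$ is outside $C$, this walk would return to $C$. No crossing of $H_u$ lies inside $C$ either, since its partner would be such a region. Finally, an edge inside $C$ with both ends on $C$ would be a chord. Thus \emph{every edge of $H_u$ inside $C$ joins $C$ to $v_b$.}

If $v_b$ is outside $C$, the inside of $C$ is therefore a face of $H_u$. By Proposition~\ref{prop:euler}, $C$ is a $4$-cycle with one region of each colour, and reversing it is a clock move.

Suppose that $v_b$ is inside $C$. By Proposition~\ref{prop:euler} it belongs to $H_u$, so the faces of $H_u$ inside $C$ are sectors with apex $v_b$. Each sector has just one black region on its boundary, namely $v_b$. Every vertex of $C$ lies on some sector, so all regions of $C$ are white, and reversing $C$ is a click loop move.
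\end{proof}

\begin{remark}
If the roots are corners of one square, no directed cycle separates them, and only clock moves occur in Lemma~\ref{lem:chordless}. This is the Clock Theorem, in the form stated in \cite{CY}. For arbitrary roots, every matching reaches a tree matching without click path moves. Tree matchings are the perfect discrete Morse functions of \cite{CY}, so this answers the question mentioned in the introduction.
\end{remark}

\section{Connected sums}\label{sec:sums}

Call a clock move a \emph{square move across the arc $a$} if its $4$-cycle bounds the square corresponding to $a$. Kauffman's move is slightly more general, as it allows a connected summand to sit between the two crossings (see \cite[Sec.~2.2]{HK} or \cite[Sec.~1.2]{LM}). The distinction does not arise in the proof in \cite{CY}, which takes $G_b$ and $G_w$ to be $2$-connected. In that setting Theorem~\ref{thm:main} holds with square moves, by the next observation.

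\begin{proposition}
If $D$ is reduced and $G_b$ is $2$-connected, every clock move is a square move.
\end{proposition}

\begin{proof}
Let $u$ and $w$ be the black and white regions of the move. The face $w$ of $G_b$ is bounded by a simple cycle, and the two crossings of the move must be the two edges of this cycle at $u$. So the four vertices are the corners of a square. As $\Gamma(D)$ has no parallel edges, the $4$-cycle is its boundary.
\end{proof}

In \cite{CY}, $2$-connectivity is stated as a consequence of being reduced. This implication fails for connected sums, and for those Kauffman's general move is indispensable.

\begin{proposition}
There is a reduced knot diagram with two tree matchings that are not related by click loop, click path and square moves.
\end{proposition}

\begin{proof}
Pick a crossing $c$ of the standard trefoil diagram, and tie two small trefoils, one after the other, into each of the four arcs at $c$. The resulting diagram $D$ is reduced. Given a matching, assign to each crossing the colour of its partner. Since $c$ is neither a loop nor a bridge of $G_b$, it is black in one tree matching and white in another. Click moves change no colours, while a square move exchanges the colours of the two ends of its arc. So it suffices to show that, in any sequence of these moves between tree matchings, each arc $a$ at $c$ is used an even number of times.

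The black and white regions $u$ and $w$ beside $a$ share three arcs, including $a$. Cutting these divides $D$ into pieces $P_1,P_2,P_3$, with one arc joining each pair. Every region other than $u$ and $w$ meets just one piece, and we say that it belongs to that piece. Closing $P_i$ up to a diagram, which has two more regions than crossings, shows that as many regions belong to $P_i$ as it has crossings.

Let $d_i$ be the number of black crossings in $P_i$ minus the number of black regions belonging to $P_i$. Counting first black and then white partners gives
\begin{align*}
d_i&=[\,u\text{ is matched in }P_i\,]-[\,v_b\text{ belongs to }P_i\,]\\
&=[\,v_w\text{ belongs to }P_i\,]-[\,w\text{ is matched in }P_i\,],
\end{align*}
where a bracket is $1$ if its statement holds and $0$ otherwise. By the first line, $d=(d_1,d_2,d_3)$ is either zero or a difference $e_i-e_j$ of standard basis vectors. It is zero for a tree matching, because the tree path from $u$ to $v_b$ stays in one piece.

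Only square moves across the three cut arcs change $d$. A move across the arc joining $P_i$ to $P_j$ adds $\pm(e_i-e_j)$. Just before and just after it, neither $u$ nor $w$ is matched in the third piece $P_k$, so the two lines above give $d_k\le0$ and $d_k\ge0$. The move therefore passes between $d=0$ and $d=\pm(e_i-e_j)$. Hence, whenever $d$ leaves zero, the next move that changes it is across the same arc and returns it to zero. It follows that $a$ is used an even number of times.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CY} D.~Celoria and N.~Yerolemou, \emph{A discrete Morse perspective on knot projections and a generalised clock theorem}, Electron. J. Combin. \textbf{28}(3) (2021), P3.3; arXiv:2010.05833.

\bibitem{CFLM} G.~Cerulli Irelli, D.~Fiorenza, E.~Landi and M.~Matteucci, \emph{A categorification of Kauffman states for planar graphs}, arXiv:2605.19872 (2026).

\bibitem{Cohen} M.~Cohen, \emph{A correspondence between complexes and knots}, preprint (2012).

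\bibitem{Felsner} S.~Felsner, \emph{Lattice structures from planar graphs}, Electron. J. Combin. \textbf{11}(1) (2004), R15.

\bibitem{GL} P.~M.~Gilmer and R.~A.~Litherland, \emph{The duality conjecture in formal knot theory}, Osaka J. Math. \textbf{23} (1986), 229--247.

\bibitem{HMP} F.~Harary, R.~J.~Mokken and M.~J.~Plantholt, \emph{Interpolation theorem for diameters of spanning trees}, IEEE Trans. Circuits and Systems \textbf{30} (1983), 429--432.

\bibitem{HK} C.~Hine and T.~K\'alm\'an, \emph{Clock theorems for triangulated surfaces}, arXiv:1808.06091 (2018).

\bibitem{FKT} L.~H.~Kauffman, \emph{Formal Knot Theory}, Mathematical Notes 30, Princeton University Press, 1983.

\bibitem{Remarks} L.~H.~Kauffman, \emph{Remarks on Formal Knot Theory}, arXiv:math/0605622 (2006).

\bibitem{KPW} R.~W.~Kenyon, J.~G.~Propp and D.~B.~Wilson, \emph{Trees and matchings}, Electron. J. Combin. \textbf{7} (2000), R25.

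\bibitem{LM} N.~T.~T.~Le and D.~V.~Mathews, \emph{Generalised Kauffman Clock Theorems}, arXiv:2510.02911 (2025).

\bibitem{Propp} J.~Propp, \emph{Lattice structure for orientations of graphs}, Electron. J. Combin. \textbf{32}(4) (2025), P4.26; arXiv:math/0209005 (2002).

\end{thebibliography}

\end{document}
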